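\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\UDG}[1]{U\!DG(#1)}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Plane Hop Spanners for Unit Disk Graphs\\ \Large A Short Proof without Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unit disk graph of a planar point set joins the pairs of points at distance at most one. A spanning subgraph is a {\em $k$-hop spanner} if it connects each such pair by a path of at most $k$ edges. Biniaz (2019) proved that the unit disk graph of any point set in general position has a plane $341$-hop spanner, computable in polynomial time. His proof selects points with a grid and then goes through the ways in which seven disks can meet the grid cells.

We give a short proof of this theorem, with $197$ in place of $341$. The points are selected greedily, and one packing argument replaces the case analysis. A small refinement lowers the bound to $142$.
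\end{abstract}

\section{Introduction}
A wireless network whose devices all have the same range is commonly described by a unit disk graph. Geometric routing methods work best on a subgraph without crossings, while the delay of a message grows with the number of times it is relayed. One therefore wants to remove all crossings without adding many hops to any route.

Let $P$ be a finite set of points in the plane. Its {\em unit disk graph} $\UDG{P}$ has vertex set $P$, and its edges are the segments $pq$ of length $|pq|\leqslant 1$. The {\em hop distance} between two vertices of a graph is the least number of edges on a path between them, or infinity if there is no path. A spanning subgraph $H$ of $\UDG{P}$ is a {\em $k$-hop spanner} if the endpoints of every edge of $\UDG{P}$ have hop distance at most $k$ in $H$. The least such $k$ is the {\em hop stretch factor} of $H$. We call $H$ {\em plane} if no two of its edges cross.

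\subsection{Related Work}
Alzoubi et al.~\cite{Alzoubi} obtained constant hop stretch from a plane backbone built on a dominating set and some connectors; the edges that attach the other points may cause crossings. Catusse, Chepoi, and Vax\`es~\cite{Catusse} gave the first hop spanner that is plane as a whole, with hop stretch factor at most $449$.

The closest work to ours is that of Biniaz~\cite{Biniaz}, whose bound of $341$ is the best we know of. He selects a subset $S$ of $P$, takes its Delaunay edges of length at most $1$, and joins each other point to its closest visible vertex. To obtain $S$ he starts from shortest edges between grid cells and adjusts them so that all nonempty quarter-cells are represented. A discharging argument bounds the number of selected points in a cell, and a case analysis bounds the number of cells that a route can visit.

Dumitrescu, Ghosh, and T\'oth~\cite{Dumitrescu} showed that the constant cannot be less than $4$. Davies~\cite{Davies} and Chang et al.~\cite{Chang} proved that distances in any string graph are approximated within a constant factor by a planar graph. That graph need not be a subgraph, so these results do not provide plane hop spanners.

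\subsection{Our Contribution}
We prove Biniaz's theorem, with a smaller constant, using no grid, no discharging, and no enumeration of configurations. We keep his three stages but select $S$ differently: connectors are inserted only between selected points that are still more than five hops apart. This alone forces every disk of diameter $1$ to contain at most $40$ points of $S$ (Lemma~\ref{S-lemma}), and the bound $5\cdot 39+2=197$ follows at once. We also keep only those Delaunay edges that have an empty disk of radius at most $1/2$. With this choice the attaching edges have length at most $1/2$ (Lemma~\ref{attach-lemma}).

The other ingredients are known. Buying a path only for a pair that violates the desired bound is the idea of the greedy spanner~\cite{Althofer} and of Knudsen's additive spanners~\cite{Knudsen}. Lemma~\ref{path-lemma} is the Voronoi walk of Dobkin, Friedman, and Supowit~\cite{Dobkin}. The rotating ray in Lemma~\ref{sweep-lemma}, and its use to show that attaching edges do not cross, are from~\cite{Biniaz}. We prove all the lemmas here and assume only textbook facts on Voronoi diagrams and Delaunay triangulations. Our selection is sequential; unlike~\cite{Biniaz,Catusse}, we do not address distributed implementation.

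\section{Preliminaries and Some Geometric Results}
Throughout, $P$ is in {\em general position}: it has no three collinear points and no four cocircular points. Two segments {\em cross} if they meet in a single point that is interior to both. Disks are closed, and $D(a,b)$ is the disk that has the segment $ab$ as a diameter. We use the usual {\em packing bound}:
\begin{quote}
If a set in a disk of radius $r>0$ has all pairwise distances greater than $d$, then it has fewer than $(1+2r/d)^2$ points.
\end{quote}
Indeed, the disks of radius $d/2$ around these points are disjoint, and they lie in a disk of radius $r+d/2$ without filling it.

Let $S\subseteq P$. For $s\in S$, let
\[
V(s)=\{x\in\mathbb{R}^2 : |xs|\leqslant 1/2 \text{ and } |xs|\leqslant |xt| \text{ for all } t\in S\}
\]
be the Voronoi cell of $s$ clipped to radius $1/2$. Let $G(S)$ be the graph on $S$ in which $ab$ is an edge when $V(a)$ and $V(b)$ intersect; these are the edges of an alpha complex~\cite{Edelsbrunner}. A point $c\in V(a)\cap V(b)$ is the center of a disk of radius at most $1/2$ with $a$ and $b$ on its boundary and no point of $S$ in its interior. So $|ab|\leqslant 1$, and $ab$ belongs to the Delaunay triangulation of $S$, which is plane~\cite[Chapter~9]{deBerg}. Hence $G(S)$ is a plane subgraph of $\UDG{S}$.

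\begin{lemma}\label{path-lemma}
If $a,b\in S$ and $|ab|\leqslant 1$, then $G(S)$ has a path from $a$ to $b$ inside $D(a,b)$.
\end{lemma}
\begin{proof}
Let $m$ be the midpoint of $ab$. If $x$ lies on $ab$ and $s$ is a point of $S$ nearest to $x$, then
\[
|xs|\leqslant \min\{|xa|,|xb|\}=|ab|/2-|xm|,
\]
so $x\in V(s)$ and $s\in D(a,b)$. Thus the closed sets $V(s)$ with $s\in S\cap D(a,b)$ cover the segment $ab$. As the segment is connected, some sequence of these sets, each meeting the next, leads from $V(a)$ to $V(b)$.
\end{proof}

Call a segment {\em free} if no edge of $G(S)$ crosses it. In particular, the edges of $G(S)$ are free. A point $p$ {\em sees} a point $b$ if $pb$ is free.

\begin{lemma}\label{sweep-lemma}
Let $p\in P\setminus S$, $q\in P$, and $a\in S$ be distinct, and let $x$ be an interior point of $qa$. If $px$ and $qa$ are free, then $p$ sees a point $b\in S$ with $|pb|\leqslant\max\{|px|,|pa|\}$.
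\end{lemma}
\begin{proof}
Among the points of $S$ in the closed triangle $pxa$, let $b$ minimize the angle $\angle xpb$. The bound on $|pb|$ holds by convexity. Let the ray from $p$ through $b$ meet $xa$ at $y$. If $y=x$, then $pb$ is part of $px$ and is free. Otherwise, by general position, $b$ is the only point of $S$ in the closed triangle $pxy$. An edge crossing $pb$ would enter this triangle and could not end in it. It would leave at a point of $px$ or $xy$ other than $p$ and $y$, and so it would cross $px$ or $qa$. Hence $pb$ is free.
\end{proof}

For $p\in P\setminus S$, the {\em anchor} $p'$ is a closest point of $S$ that $p$ sees, with ties broken arbitrarily. For $p\in S$ we put $p'=p$.

\begin{lemma}\label{attach-lemma}
Suppose that every point of $P$ is within distance $1/2$ of $S$. Then every $p\in P\setminus S$ has an anchor, $|pp'|\leqslant 1/2$, and no two of the segments $pp'$ cross.
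\end{lemma}
\begin{proof}
Take $s\in S$ with $|ps|\leqslant 1/2$. If $ps$ is free, the first two claims hold. Otherwise, let $qa$ be the edge of $G(S)$ whose crossing point $x$ with $ps$ is nearest to $p$; then $px$ is free. Take $c\in V(q)\cap V(a)$ and put $r=|cq|=|ca|\leqslant 1/2$. The function
\[
f(z)=|zp|^2-|zc|^2+r^2
\]
is affine in $z$. We have $f(p)\leqslant r^2\leqslant 1/4$, and $f(s)\leqslant 1/4$ because $|sc|\geqslant r$. So $f(x)\leqslant 1/4$, and hence $f\leqslant 1/4$ at an endpoint of $qa$, say $a$. Since $f(a)=|pa|^2$, both $|pa|$ and $|px|$ are at most $1/2$. By Lemma~\ref{sweep-lemma}, $p$ sees a point of $S$ within distance $1/2$.

For the last claim, suppose that two such segments $pp'$ and $qq'$ cross at a point $x$, where $|xq'|\leqslant|xp'|$ by symmetry. Then $|px|<|pp'|$ and $|pq'|<|px|+|xq'|\leqslant|pp'|$. By Lemma~\ref{sweep-lemma} with $a=q'$, the point $p$ sees a point of $S$ closer than $p'$, a contradiction.
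\end{proof}

\section{Plane Hop Spanner Algorithm}
The algorithm computes the set $S\subseteq P$ described below. It returns the graph $H$ that consists of $G(S)$ and the edges $pp'$ for $p\in P\setminus S$. Section~\ref{correctness-section} checks that $H$ is a plane subgraph of $\UDG{P}$ and is found in polynomial time, and Section~\ref{stretch-section} counts hops. Together they prove the following theorem.

\begin{theorem}\label{main-thr}
For every finite point set $P$ in general position in the plane, $\UDG{P}$ has a plane $197$-hop spanner, and one can be found in polynomial time.
\end{theorem}

\subsection{Computation of $S$}
Write $h_S$ for the hop distance in $\UDG{S}$. A {\em link} is a sequence $(s,u,v,t)$ of points of $P$, not necessarily distinct, such that
\[
s,t\in S,\qquad |su|\leqslant 1/2,\qquad |uv|\leqslant 1,\qquad |vt|\leqslant 1/2.
\]
The reverse of a link is also a link. Start with $S=\emptyset$, and apply the following rules, in any order, until neither applies. Each application is a {\em round}.
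\begin{enumerate}
\item If some $u\in P$ has no point of $S$ within distance $1/2$, insert $u$ into $S$.
\item If some link $(s,u,v,t)$ has $h_S(s,t)>5$, insert $u$ and $v$ into $S$.
\end{enumerate}
In rule 2, the points $u$ and $v$ are not both in $S$ already, since that would give $h_S(s,t)\leqslant 3$. So each round adds one or two new points, and there are at most $|P|$ rounds.

\begin{lemma}\label{S-lemma}
The final set $S$ has the following properties.
\begin{enumerate}
\item[\textup{(P1)}] Every point of $P$ is within distance $1/2$ of $S$.
\item[\textup{(P2)}] Every link $(s,u,v,t)$ has $h_S(s,t)\leqslant 5$.
\item[\textup{(P3)}] Every disk $D$ of radius $1/2$ contains at most $40$ points of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Properties (P1) and (P2) say that neither rule applies. For (P3), the {\em round of} a point of $S$ is the round in which it entered $S$. Call $u\in S\cap D$ {\em crowded} if some point of $S\cap D$ from an earlier round is within distance $1/2$ of $u$, and {\em lonely} otherwise.

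Lonely points from different rounds are more than $1/2$ apart. By the packing bound they come from at most $8$ rounds, so there are at most $16$ of them.

A crowded point $u$ must have been inserted by rule 2. Write the link used in its round as $(s_u,u,v_u,t_u)$, reversing it if necessary. We claim that
\[
|t_ut_w|>1\quad\text{for any two distinct crowded points $u$ and $w$.}
\]
If $u$ and $w$ have the same round, then $t_u$ and $t_w$ are the two ends of that round's link. They were more than five hops apart, so $|t_ut_w|>1$. Otherwise let $w$ be the earlier point, and suppose that $|t_ut_w|\leqslant 1$. As $u$ is crowded, some $y\in S\cap D$ from an earlier round has $|uy|\leqslant 1/2$. All points of the sequence
\begin{equation}\label{walk}
s_u,\ y,\ w,\ v_w,\ t_w,\ t_u
\end{equation}
were in $S$ before the round of $u$. Consecutive points are at distance at most $1$: we have $|s_uy|\leqslant|s_uu|+|uy|\leqslant 1$, both $y$ and $w$ lie in $D$, the next two steps belong to the link of $w$, and the last step is our assumption. So $h_S(s_u,t_u)\leqslant 5$ held before the round of $u$, contrary to rule 2. This proves the claim.

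Each $t_u$ is within distance $1/2+1+1/2=2$ of the center of $D$. By the claim and the packing bound, there are at most $24$ crowded points. Hence $|S\cap D|\leqslant 16+24=40$.
\end{proof}

\subsection{Correctness Proof}\label{correctness-section}
The graph $G(S)$ is a plane subgraph of $\UDG{S}$, and none of its edges crosses a segment $pp'$. By (P1) and Lemma~\ref{attach-lemma}, these segments exist, have length at most $1/2$, and do not cross one another. So $H$ is a plane spanning subgraph of $\UDG{P}$.

Let $n=|P|$. Each of the at most $n$ rounds can be carried out by computing $h_S$ with breadth-first search and trying all $O(n^4)$ candidates for the rules. The edges of $G(S)$ are read off the Voronoi diagram of $S$. The anchors are found by testing $O(n^2)$ segments against these edges. The total time is polynomial in $n$.

\subsection{Hop Stretch Factor}\label{stretch-section}
Let $uv$ be an edge of $\UDG{P}$. By Lemma~\ref{attach-lemma}, $(u',u,v,v')$ is a link. By (P2), there is a path from $u'$ to $v'$ in $\UDG{S}$ with at most five edges. Lemma~\ref{path-lemma} replaces each of its edges $ab$ by a simple path of $G(S)$ inside $D(a,b)$. By (P3) such a path has at most $40$ vertices, and so at most $39$ edges. Adding $uu'$ and $v'v$ where needed, we get from $u$ to $v$ in $H$ in at most
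\[
1+5\cdot 39+1=197
\]
hops. This completes the proof of Theorem~\ref{main-thr}.

\vspace{8pt}
\noindent{\bf Further Improvement of Hop Stretch Factor:}
Change rule 2 so that it inserts only $u$ when $|uv|\leqslant 1/2$. In that case $|ut|\leqslant 1$, so $u$ is a new point, as otherwise $h_S(s,t)\leqslant 2$. The process therefore still ends within $n$ rounds, with (P1) and (P2). There are still at most $24$ crowded points: if $w$ was inserted in this way, simply omit $v_w$ from~\eqref{walk}.

Two points from the same round are now more than $1/2$ apart, and hence so are any two lonely points. Two such points of $D$ both differ from its center and subtend an angle greater than $60^\circ$ there. So there are at most five lonely points. Thus (P3) holds with $29$ in place of $40$, and the hop stretch factor is at most $5\cdot 28+2=142$.

\end{document}
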